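# Tight Bounds for Reactive Synthesis from Extended Bounded Response LTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended Bounded Response LTL ($\mathsf{LTL_{EBR}}$) is a safety fragment of LTL designed for reactive synthesis. Cimatti, Geatti, Gigante, Montanari and Tonetta translate a formula of size $n$ with greatest constant $M$ into a deterministic symbolic automaton of size $O(n^3M^{\log_2 n+1})$. They decide realizability in time exponential in that quantity.

In this paper, we show that the right quantity is $B=nM\min\{k,\sqrt{nM}\}$, where $k$ is the number of propositions. In the worst case, a deterministic symbolic automaton needs $\Theta(B)$ state variables, a controller needs $\Theta(B)$ bits of memory, and realizability takes deterministic time $2^{\Theta(B)}$. The lower bounds are unconditional. We also build an automaton of total size $O(knM)$, which is optimal whenever $k\le\sqrt{nM}$. The square root comes from counting the functions computed by planar monotone circuits.

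## I. Introduction

Reactive synthesis asks for a controller that satisfies a temporal specification against every behaviour of its environment. For LTL, the problem is 2EXPTIME-complete [3], [4]. The cost lies mainly in the deterministic automaton on which the synthesis game is played, and this motivates the study of fragments with small deterministic automata.

Cimatti et al. [1] introduced one such fragment, $\mathsf{LTL_{EBR}}$, which combines bounded operators with restricted uses of *globally* and *release*. They translate it into deterministic symbolic safety automata of size $O(n^3M^{\log_2n+1})$, or $O(n^3)$ in the absence of constants. This places realizability in 2EXPTIME and EXPTIME, respectively. Without succinct constants, the problem was later shown to be EXPTIME-complete [2], even for formulas $\mathsf G\psi$ where $\psi$ uses only *next* [5, Theorem 14]. Further work covers the expressiveness of the logic [6], the complexity of neighbouring fragments [7], and practical algorithms for large constants [8]. Completeness for a class, however, fixes the exponent only up to a polynomial. To our knowledge, its order of growth was not known.

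In this paper, we determine it. For a formula with $k$ propositions, let
$$B(n,k,M)=nM\cdot\min\{k,\lfloor\sqrt{nM}\rfloor\}.$$
We prove that $O(B)$ state variables suffice (Theorem 1), and that realizability and synthesis take time $2^{O(B)}$ (Theorem 2). We then prove matching lower bounds for automata and controllers (Theorem 3). The running time is also optimal, for all polynomial-time computable growth rates of $k$ and $M$ (Theorem 4). The table gives the worst-case number of state variables, with $k$ unrestricted in the last three rows.

| Formulas | Bound from [1] | This paper |
|---|---|---|
| all | $O(n^3M^{\log_2n+1})$ | $\Theta(nM\min\{k,\sqrt{nM}\})$ |
| $M\ge n$ | $O(n^3M^{\log_2n+1})$ | $\Theta(n^2M)$ |
| $M=1$ | $O(n^3)$ | $\Theta(n^{3/2})$ |
| no bounded until | $O(n^3)$ | $\Theta(n\log n)$ |

For the total size of the automaton, which also counts its transition formulas, we obtain $O(knM)$. This is optimal when $k\le\sqrt{nM}$, in particular when $M\ge n$ or the alphabet is fixed. For larger $k$, we do not determine the optimal total size.

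## II. Preliminaries

Formulas over a set $\Sigma$ of propositions are interpreted on words $\sigma\in(2^\Sigma)^\omega$. The Boolean connectives and *next* ($\mathsf X$) are standard. The other operators are defined as follows.

- For $0\le a\le b$, the formula $\psi_1\mathsf U^{[a,b]}\psi_2$ holds at $i$ if $\psi_2$ holds at some $j\in[i+a,i+b]$ and $\psi_1$ holds throughout $[i,j)$.
- The formula $\psi\,\mathsf R\,\phi$ holds at $i$ if $\phi$ holds from $i$ up to and including the first position $j\ge i$ satisfying $\psi$, or forever if there is none.

We abbreviate $\mathsf G\phi=\bot\,\mathsf R\,\phi$, $\mathsf F^{[a,b]}\psi=\top\,\mathsf U^{[a,b]}\psi$ and $\mathsf G^{[a,b]}\psi=\neg\mathsf F^{[a,b]}\neg\psi$. The language $\mathcal L(\chi)$ consists of the words that satisfy $\chi$ at position $0$.

### Symbolic safety automata and safety games

**Definition 1 (Deterministic SSA).** A *deterministic symbolic safety automaton* consists of a set $V$ of Boolean state variables, an initial valuation, an update $x'\leftrightarrow\beta_x(V,\Sigma)$ for each $x\in V$, and a safety condition $S(V)$. Here $\beta_x$ and $S$ are Boolean formulas, and the *size* of the automaton is their total size. The state at time $s$ is the valuation reached after $s$ letters. A word is accepted if all its states satisfy $S$.

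The *residual* of a language $\mathcal L$ by a finite word $u$ is $\{\sigma\mid u\sigma\in\mathcal L\}$. The language of a deterministic SSA with $m$ variables has at most $2^m$ residuals. Conversely, if the language of some deterministic SSA has at most $2^m$ residuals, then $m$ variables suffice. Indeed, we can take the residuals as states and declare the nonempty ones safe.

**Definition 2 (Realizability).** Let $\Sigma$ be partitioned into controllable propositions $\mathcal C$ and uncontrollable ones $\mathcal U$. At each step, Environment sets $\mathcal U$ and then Controller sets $\mathcal C$. A formula is *realizable* if some strategy $g:(2^{\mathcal U})^+\to2^{\mathcal C}$ makes every play satisfy it. A *controller* is a finite-state machine computing such a strategy.

On an explicit deterministic safety automaton, this game is solvable in polynomial time. If Controller wins, the states of the automaton suffice as memory.

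## III. Extended Bounded Response LTL

**Definition 3 (The logic $\mathsf{LTL_{EBR}}$ [1]).** The formulas $\chi$ of the logic are given by:
$$\begin{aligned}
\psi&::=p\mid\neg\psi\mid\psi\lor\psi\mid\mathsf X\psi\mid\psi\,\mathsf U^{[a,b]}\psi&&\text{(bounded formulas)}\\
\phi&::=\psi\mid\phi\land\phi\mid\mathsf X\phi\mid\mathsf G\phi\mid\psi\,\mathsf R\,\phi&&\text{(future formulas)}\\
\chi&::=\phi\mid\chi\lor\chi\mid\chi\land\chi.
\end{aligned}$$

As in [1], the size $n$ is the number of nodes of the syntax tree. We let $k\le n$ be the number of distinct propositions, and $M$ the maximum of $1$ and all the constants. In the upper bounds we replace $\mathsf G\phi$ by $\bot\,\mathsf R\,\phi$, which changes $n$ by a constant factor.

### A. Weights and obligations

The *weight* $\omega(v)$ of a node is $b+1$ for $\mathsf U^{[a,b]}$, $2$ for $\mathsf X$, and $1$ otherwise. We identify a node with its subformula and write $\|v\|$ for the total weight of its subtree. Thus $L=\|\chi\|$ is $O(nM)$. The truth of a bounded formula $\psi$ at $i$ depends only on the letters in $[i,i+\|\psi\|)$.

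Fix a derivation of a future formula $\phi$. The maximal bounded formulas in it are the *components* of $\phi$. The *skeleton* is the tree obtained by contracting each component to a leaf and deleting the left arguments of releases.

Given a word, we assign to each skeleton node $v$ an interval of *obligations* $O_v=[d_v,E_v]$, where $E_v$ may be infinite. The root receives $[0,0]$. A node $v$ with parent $y$ receives:

- $O_y$, if $y$ is a conjunction;
- $O_y+1$, if $y=\mathsf Xv$;
- $[d_y,e]$, if $y=\psi\,\mathsf R\,v$, where $e$ is the first position $\ge E_y$ satisfying $\psi$, or $\infty$ if there is none.

In each case, $y$ holds throughout $O_y$ exactly when each skeleton child $v$ holds throughout $O_v$. Hence
$$\sigma\models\phi\iff\text{every skeleton leaf }v\text{ holds throughout }O_v.\tag{1}$$
The number $d_v$ is at most $L$ and does not depend on the word.

### B. An example

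The formula $\mathsf G\bigvee_{j=1}^K(p_j\land\mathsf X^Dq_j)$ forces an automaton to store $K$ signals for $D$ steps. With constants at most $M$, each delay $\mathsf X^D$ costs about $D/M$ nodes, so this gives only $\Omega(nM)$ bits.

To force $knM$ bits, a single delayed signal would have to interrogate $k$ stored signals. We will see that the formula above that signal acts on it as a planar monotone circuit. Such a circuit can expose about $\sqrt{nM}$ stored bits per step, and no more.

### C. Comparison with earlier techniques

Pipelines for bounded subformulas are known from the monitors of Finkbeiner and Kuhtz [9]. Proposition 1 combines that idea with the error bits of [1].

Kuhtz and Finkbeiner [10] observed, in their work on path checking, that a temporal operator with one evaluated argument is a planar monotone circuit. Lemma 2 is a form of their observation. Bundala and Ouaknine [11] gave a reduction in the opposite direction. Following blocks of ones through such circuits goes back to Goldschlager [12], and our tree partition is the one used in tree contraction [13].

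The selector in Section VI is modelled on the alternating sequential filters of mathematical morphology [14]. Comparing machine configurations by means of large constants [15], and letting the opponent point at an error, are standard.

The main new ingredients are the counting bound of Lemma 1, its use at all scales of a formula, and the selector that matches it.

## IV. From $\mathsf{LTL_{EBR}}$ to Deterministic Symbolic Safety Automata

We first build an automaton of size $O(kL)$. We then bound the number of residuals by $2^{O(L^{3/2})}$ in three steps, which deal with circuits, bounded formulas and the skeleton.

### A. A pipelined automaton

**Proposition 1.** Every $\mathsf{LTL_{EBR}}$ formula has an equivalent deterministic SSA of size $O(kL)$, computable in time polynomial in $L$.

*Proof.* In each maximal future formula $\phi$, assign *delays* $\lambda$ as follows.

- The root has delay $L$.
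- A skeleton child of $y$ has delay $\lambda(y)$ if $y$ is a *next*, and $\lambda(y)+1$ otherwise.
- The left argument of a release has the delay of the right argument.
- Inside a component, the children of $y$ have delay $\lambda(y)-\omega(y)$.

All delays lie in $[1,2L]$.

At every time $s\ge d$, a variable $x_{v,d}$ will hold the truth value of $v$ at position $s-d$. Each proposition $p$ has one shift register $x_{p,1},\dots,x_{p,2L}$, shared by all its occurrences. Every other node $v$ of a component has a variable $x_{v,\lambda(v)}$. If $v$ has a parent $y$ in the component, a shift register extends this variable up to $x_{v,\lambda(y)-1}$.

The update of $x_{y,\lambda(y)}$ evaluates the operator of $y$ on the variables $x_{v,\lambda(y)-1-j}$, for its children $v$ and $0\le j<\omega(y)$. Unfolding the until as a nested formula gives an update of size $O(\omega(y))$.

For each skeleton node $v$, a variable $o_v$ will be true at time $s$ exactly when $s-\lambda(v)\in O_v$. These variables are initially false. A shift register makes the root variable true exactly at time $L$. For a child $v$ of $y$, we set
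$$o_v'\leftrightarrow o_y\lor(o_v\land\neg x_{\psi,\lambda(v)})\quad\text{if }y=\psi\,\mathsf R\,v,\qquad\qquad o_v'\leftrightarrow o_y\quad\text{otherwise}.$$
Both invariants follow by induction on time.

Finally, a bit $\mathit{err}_\phi$, initially false, is set forever once $o_v\land\neg x_{v,\lambda(v)}$ holds for some skeleton leaf $v$. By (1), it is eventually set exactly when $\phi$ is false. The safety condition is $\chi$ with each $\phi$ replaced by $\neg\mathit{err}_\phi$. Since $\chi$ is positive in these formulas and error bits are never reset, the condition holds at all times exactly when $\chi$ is true.

The proposition registers have size $O(kL)$, and everything else has size $O(L)$. ∎

### B. Counting grid circuits

**Definition 4 (Grid circuit).** Let $N$ be a power of two. A *grid circuit of order $N$* has inputs $z^0_1,\dots,z^0_{2N}$ and cells
$$z^s_i=g^s_i(z^{s-1}_i,z^{s-1}_{i+1})\qquad(1\le s\le N,\ 1\le i\le2N-s),$$
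where each gate $g^s_i(x,y)$ is one of $0,\ 1,\ x,\ y,\ x\land y,\ x\lor y$. Its outputs are $z^N_1,\dots,z^N_N$.

There are $2^{\Theta(N^2)}$ such circuits, but they compute far fewer functions.

**Lemma 1.** Grid circuits of order $N$ compute $2^{O(N^{3/2})}$ distinct functions.

*Proof.* We remove constant gates, describe the function by the order of certain collisions, and encode that order.

*Step 1: constants.* Replace the gate of each cell that computes a constant function by a projection. A nonconstant cell with one constant predecessor equals its other predecessor, so we give it the corresponding projection. By induction on $s$, all the originally nonconstant cells keep their functions.

The constant outputs are described by $O(N)$ bits. We may therefore assume that every gate satisfies $g(0,0)=0$ and $g(1,1)=1$. We extend the circuit to all $i\in\mathbb Z$ with zero inputs and projection gates.

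*Step 2: edges.* A row $z$ has a *rising edge* at $i$ if $(z_{i-1},z_i)=(0,1)$, and a *falling edge* if $(z_{i-1},z_i)=(1,0)$. The edges of the input alternate in type and lie in $P=\{1,\dots,2N+1\}$.

Say that layer $s$ moves a rising edge from $i$ to $i-g^s_{i-1}(0,1)$, and a falling edge from $i$ to $i-1+g^s_{i-1}(1,0)$. Then $z^s_i\ne z^{s-1}_i$ exactly when an edge moves from $i+1$ to $i$. Hence the edges of $z^s$ are the moved edges of $z^{s-1}$, except that two edges landing on the same position cancel. Each edge moves by $0$ or $-1$. So cancelling edges are neighbours of opposite types, and three distinct positions never merge in one step.

Let $\mathit{up}_s(a)$ and $\mathit{dn}_s(b)$ be the positions, after $s$ layers, of a rising edge started at $a$ and a falling edge started at $b$, ignoring cancellations. Both maps are nondecreasing. For distinct $a,b\in P$, the *meeting time* $\tau(a,b)$ is the least $s\le N$ with $\mathit{up}_s(a)=\mathit{dn}_s(b)$, or $\infty$ if there is none. The difference of the two positions changes by at most one per layer, so the edges cannot cross without meeting. Consequently,
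$$\tau(a,b)\text{ does not decrease when }a\text{ or }b\text{ is moved away from the other.}\tag{2}$$

A *race* is a triple $a<b<c$ in $P$, with alternating types, in which the middle edge has finite meeting times with both outer edges. These two times differ, since three positions cannot merge in one step. The *signature* of the circuit consists of:

- the maps $\mathit{up}_N$ and $\mathit{dn}_N$ on $P$;
- the set of pairs with finite meeting time;
- for each race, which meeting comes first.

We claim that two circuits with the same signature agree on every input. We use induction on the number of input edges. If no two consecutive edges meet, nothing cancels, and the output is given by $\mathit{up}_N$ and $\mathit{dn}_N$.

Otherwise, choose consecutive edges $e<e'$ with least meeting time in the first circuit. In both circuits, $e$ and $e'$ meet strictly before $e$ meets its left neighbour or $e'$ meets its right neighbour. By (2), up to and including that time, $e$ meets no edge of opposite type from its left, and $e'$ meets none from its right. Thus $e$ and $e'$ cancel each other without ever sharing a position with another surviving edge. The other edges evolve as they would without this pair. Deleting the pair from the input therefore changes neither output, and the claim follows.

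*Step 3: encoding the signature.* The maps $\mathit{up}_N$ and $\mathit{dn}_N$ are nondecreasing sequences of length $O(N)$ over $O(N)$ values, so they take $O(N)$ bits. For a time interval $I=(s_0,s_1]$, define
$$\begin{aligned}
\mathit{hi}_I(a)&=\max\{b\in P\mid\mathit{dn}_s(b)\le\mathit{up}_s(a)\text{ for some }s\in I\},\\
\mathit{lo}_I(a)&=\min\{b\in P\mid\mathit{dn}_s(b)\ge\mathit{up}_s(a)\text{ for some }s\in I\},
\end{aligned}$$
with values $0$ and $2N+2$, respectively, for empty sets. Both are nondecreasing in $a$.

Suppose that $\tau(a,b)>s_0$. Then $\tau(a,b)\in I$ is equivalent to $b\le\mathit{hi}_I(a)$ when $b>a$, and to $b\ge\mathit{lo}_I(a)$ when $b<a$. Taking $I=(0,N]$, we encode the pairs with finite meeting time in $O(N)$ bits.

It remains to encode the races. By symmetry, we consider those whose outer edges are rising. Let $J=(s_0,s_0+w]\subseteq(0,N]$ be *dyadic*, meaning that $w\ge2$ is a power of two dividing $s_0$. A race is *tied in $J$* if both its meeting times lie in $J$.

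The *classes* at time $s_0$ are the fibres of $\mathit{up}_{s_0}$ on $P$. They are intervals, and they can only merge as time passes. A pair $(A,C)$ of these classes is *tied in $J$* if some race $(a,b,c)$ with $a\in A$ and $c\in C$ is tied in $J$.

For each $J$, list in order the $m_J$ classes that belong to a tied pair. For each listed class, record its two endpoints and its values of $\mathit{hi}_I$ and $\mathit{lo}_I$, where $I$ is the first half of $J$. These values are constant on the class. The record of $J$ thus consists of four nondecreasing sequences of length $m_J$.

The records decide all races. Every race is tied in $(0,N]$. If a race is tied in $J$, the record of $J$ tells us which half contains each meeting time. We descend until the two times separate.

*Step 4: the size of the records.* Fix $w$. We show that
$$\sum_{|J|=w}m_J\le48Nw.\tag{3}$$

First, a given pair of sets $(A,C)$ is tied in at most one interval of length $w$. Suppose that it is tied in $J$ through $(a,b,c)$, and let $(a',b',c')$ be any race with $a'\in A$ and $c'\in C$. If $b'\le b$, then at time $s=\tau(a,b)$ we have $\mathit{dn}_s(b')\le\mathit{dn}_s(b)=\mathit{up}_s(a')$, so $\tau(a',b')\le\tau(a,b)$. If $b'\ge b$, then similarly $\tau(c',b')\le\tau(c,b)$. In neither case is the second race tied in a later interval.

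Second, the outer edges of a race tied in $J$ are each within distance $w$ of the middle edge at time $s_0$, on opposite sides. Their classes are therefore distinct and at most $2w$ apart in the ordered list of classes.

We count the pairs of sets that are ever this close, performing mergers of adjacent classes one at a time. Initially there are at most $2w|P|$. Each of the fewer than $|P|$ mergers creates at most $4w$ pairs containing the new class and at most $2w$ pairs straddling it. This gives at most $8w|P|\le24Nw$ pairs, which proves (3).

Now take one of the four sequences, for all intervals of length $w$ together. It is determined by a multiset of at most $y=48Nw$ pairs (interval, value), drawn from at most $x=5N^2/w$ possibilities. There are at most $\binom{x+y}{y}$ such multisets. Write $w=2^j\sqrt N$ and $\mu=\min\{x,y\}$. Then
$$\log_2\binom{x+y}{y}\le\mu\log_2\frac{\mathrm e\,(x+y)}{\mu}=O\big((1+|j|)\,2^{-|j|}N^{3/2}\big).$$
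Successive values of $j$ differ by one, so the sum over all $w$ is $O(N^{3/2})$. ∎

### C. From bounded formulas to grid circuits

**Lemma 2.** Let $C[z]$ be a bounded formula of weight at most $N$ with a single occurrence of the proposition $z$, and fix the values of all other propositions. Consider the map from the values of $z$ at $2N$ consecutive positions to the values of $C[z]$ at the first $N$ of them. This map or its complement is computed by a grid circuit of order $N$.

*Proof.* We realize each ancestor $v$ of $z$ with at most $\omega(v)$ layers, and pad with identity layers. Negations are moved to the outputs by dualizing gates. A *next*, or a disjunction with a fixed sequence, takes one layer. For the until, let $x$ be the argument containing $z$, and let $\alpha$ be the other argument, whose values are fixed.

For $\alpha\,\mathsf U^{[a,b]}x$, apply $b-a$ times the layer $x_i\lor(\alpha_i\land x_{i+1})$, and then $a$ times the layer $\alpha_i\land x_{i+1}$.

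For $x\,\mathsf U^{[a,b]}\alpha$, let $e(i)$ be the first position $\ge i+a$ satisfying $\alpha$, or $\infty$. The value at $i$ is $0$ if $e(i)>i+b$, it is $1$ if $e(i)=i$, and it is $\bigwedge_{i\le j<e(i)}x_j$ otherwise. In layer $s=1,\dots,b$, use a conjunction at $i$ if $i+s<e(i)$, and the left projection otherwise. Since $e$ is nondecreasing, induction shows that, when $e(i)>i$, this cell is the conjunction of the $x_j$ with $i\le j\le\min\{i+s,e(i)-1\}$. One more layer inserts the constants. ∎

**Definition 5 (Profile).** Let $\psi$ be a bounded formula and $u$ a word of length $t$. The *$\psi$-profile* of $u$ maps each infinite word $\sigma$ to the truth values of $\psi$ in $u\sigma$ at positions $t-1,\dots,t-\|\psi\|$. Negative positions are filled with empty letters.

**Proposition 2.** A bounded formula $\psi$ of weight $W$ has $2^{O(W^{3/2})}$ profiles. If it has no bounded until, it has $2^{O(W)}$ profiles.

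*Proof.* Let $N\le W$ be a power of two. The *level* of a node $v$ is $\lfloor\|v\|/N\rfloor$. Call $v$ *$N$-special* if its level is positive and exceeds the levels of its children. The level of a node is at least the sum of the levels of its children. By induction, a subtree of level $l\ge1$ thus contains at most $2l-1$ special nodes.

Let $V_N$ consist of the root, the $N$-special nodes and their children. Then $|V_N|\le7W/N$. Every $2N$-special node is $N$-special, so $V_{2N}\subseteq V_N$.

Given $u$, we record its last letter, restricted to the propositions of $\psi$. For every $N$ and every $v\in V_N$, we also record information about the zone $Z_N=[t-2N,t-N)$.

1. If $\|v\|\le N$, the values of $v$ on $Z_N$ depend only on $u$. We record them.
2. If $\|v\|>N$ and $v$ is special, its children belong to $V_N$. We record nothing.
3. Otherwise, descend from $v$ through nodes of the same level to a special node $v'$. Then $v=C[v']$, where $\|C[z]\|=\|v\|-\|v'\|+1\le N$. The map defined by $C$ from the values of $z$ on $[t-2N,t)$ to its own values on $Z_N$ depends only on $u$. We record this map in $O(N^{3/2})$ bits, by Lemmas 1 and 2.

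We claim that the record and $\sigma$ determine the values of each $v\in V_N$ at all positions from $t-2N$ on, indexed relative to $t$. We use induction on $N$, and for fixed $N$ we proceed bottom-up in the tree. The values from $t-N$ on are known. For $N=1$ they follow from the last letter, and otherwise from $V_N\subseteq V_{N/2}$. The values on $Z_N$ are recorded in case 1, follow from the children in case 2, and follow from $v'$ in case 3.

The largest $N$ satisfies $2N>W$, so the record determines the profile. Its length is
$$O(W)+\sum_N\frac{7W}{N}\cdot O(N^{3/2})=O(W^{3/2}).$$

Suppose now that $\psi$ has no until, and let $1\le d\le W$. Let $Y_d$ be the set of children of $\mathsf X$-nodes that have exactly $d$ proper ancestors labelled $\mathsf X$. When $\psi$ is evaluated at $t-d$, these nodes are evaluated at $t$, so their values depend only on $\sigma$. The propositions outside their subtrees are fixed by $u$.

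The paths from the root to $Y_d$ consist of branching disjunctions and at most $2|Y_d|$ nonbranching segments. Each segment computes one of the four unary Boolean functions, determined by $u$. So $O(1+|Y_d|)$ bits describe the value at $t-d$ as a function of $\sigma$. The sets $Y_d$ are disjoint, which gives $O(W)$ bits in total. ∎

### D. From profiles to residuals

**Proposition 3.** Let $\phi$ be a future formula of weight $W$. The residual of $\mathcal L(\phi)$ by $u$ is determined by the profiles of $u$ for the components of $\phi$, together with $O(W\log(2W))$ further bits.

*Proof.* Let $t=|u|$, and record $\min\{t,2W+1\}$. For a skeleton node $v$, the *query* $(v,s)$ asks whether $E_v\ge s$ in $u\sigma$. It is true if $s\le0$, and false if $s>0$ and $v$ is the root. Otherwise, let $y$ be the parent of $v$. The query is then equivalent to:

- $(y,s)$, if $y$ is a conjunction;
- $(y,s-1)$, if $y=\mathsf Xv$;
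- $(y,s)$, if $y=\psi\,\mathsf R\,v$ and $\psi$ holds at $s-1$;
- $(v,s-1)$, if $y=\psi\,\mathsf R\,v$ and $\psi$ fails at $s-1$.

Repeating these steps answers any query.

Let $h(v)$ be the total weight of the components attached to $v$. These are $v$ itself, if it is a leaf, and the left argument of its parent, if the parent is a release. Then $\sum_vh(v)\le W$. Call $(v,s)$ *old* if $s<t-h(v)$, and *recent* if $t-h(v)\le s\le t$. There are at most $2W$ recent queries, which we name by $(v,t-s)$.

A step from an old query depends only on $u$. A step from any other query, with positions taken relative to $t$, is determined by the profiles, $\sigma$ and the recorded number. A query with $s>t$ never leads directly to an old one.

For each recent query and each of its at most two possible successors, follow the steps for as long as the current query is old. Record the outcome, which is a truth value or a recent query. These $O(W\log(2W))$ bits let us answer every query that is not old.

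By (1), $\phi$ fails exactly when some leaf $v$ has a first position $s\ge d_v$ at which it is false, and $(v,s)$ is true. For each leaf, $u$ determines whether this position exists and is below $t-h(v)$, and we record that fact. If it is, $u$ determines $s$, and we record the outcome of the old query $(v,s)$ as above. If it is not, the existence of $s$ and the value $s-t$ follow from the profile, $\sigma$ and the recorded number. ∎

**Theorem 1.** Let $\chi$ be an $\mathsf{LTL_{EBR}}$ formula with parameters $n,k,M$. Its language is accepted by:

1. a deterministic SSA of size $O(knM)$;
2. a deterministic SSA with $O(B(n,k,M))$ state variables;
3. if $\chi$ has no bounded until, a deterministic SSA with $O(n\log(2n))$ state variables.

*Proof.* The first item is Proposition 1. A residual of $\chi$ is determined by the corresponding residuals of its maximal future formulas. The weights of these formulas sum to at most $L$, and so do the weights of their components. By Propositions 2 and 3, $\chi$ has $2^{O(L^{3/2})}$ residuals, and $2^{O(L\log(2L))}$ if it has no until. It also has $2^{O(kL)}$ residuals, by Proposition 1. The other two items follow by taking residuals as states. ∎

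## V. Solving the Game

The records of Section IV serve only to count residuals. The algorithm does not need to compute them.

**Theorem 2.** Realizability of an $\mathsf{LTL_{EBR}}$ formula is decidable in time $2^{O(B(n,k,M))}$. For a realizable formula, a controller with $2^{O(B(n,k,M))}$ states can be built within the same time. Without bounded until, both bounds become $2^{O(n\log(2n))}$.

*Proof.* It suffices to build the automaton of residuals within this time.

The *type* of a word $\sigma$ lists the value of the root at position $0$ and, for each node with parent $y$, its values at positions $0,\dots,\omega(y)-1$. A type has at most $2L+1$ bits. The type of $a\sigma$ is a function $\delta_a$ of the type of $\sigma$. To compute it, shift all values by one position and fill in position $0$ bottom-up, using
$$\psi\,\mathsf R\,\phi\equiv\phi\land(\psi\lor\mathsf X(\psi\,\mathsf R\,\phi)).$$

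The set $\Theta$ of types of words is computable in time $2^{O(L)}$ by the tableau method [16]. Indeed, by induction on subformulas, a vector $\theta_0$ is a type exactly when it starts an infinite sequence with $\theta_i=\delta_{a_i}(\theta_{i+1})$ in which, for each release, infinitely often the release is true or its right argument is false. This is a generalized Büchi emptiness test on a graph of size $2^{O(L)}$.

Whether $u\sigma\models\chi$ depends on $\sigma$ only through its type. We can therefore represent the residual by $u$ uniquely as a set $\Theta_u\subseteq\Theta$. The initial set contains the types with a true root, and
$$\Theta_{ua}=\{\theta\in\Theta\mid\delta_a(\theta)\in\Theta_u\}.$$
Exploring the reachable sets takes time polynomial in $2^L$ and in the number of residuals. Theorem 1 completes the proof. ∎

## VI. Lower Bounds

In this section, $\mathsf X^d$, $\mathsf F^{[0,d]}$ and $\mathsf G^{[0,d]}$ stand for nested operators with constants at most $M$, using $\mathsf X^d\psi\equiv\mathsf F^{[d,d]}\psi$. Each adds $O(1+d/M)$ nodes. By sorting the offsets and nesting the delays, a conjunction of $r$ constant-size formulas at offsets at most $d$ can be written with $O(r+d/M)$ nodes.

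### A. A selector with a single address signal

Fix $K\ge1$ and let $\Delta=K(K+1)$. Define
$$\begin{aligned}
\mathit{cut}_\alpha[z]&=\neg(\alpha\,\mathsf U^{[0,1]}\neg z),\\
\mathit{stage}_j[z]&=\mathsf G^{[0,j]}\,\mathsf F^{[0,2j-1]}\,\mathit{cut}_{\neg p_j}\big[\mathsf F^{[0,1]}\,\mathit{cut}_{p_j}[\mathsf G^{[0,j-1]}z]\big],\\
\mathit{sel}[z]&=\neg\,\mathit{stage}_K[\cdots\mathit{stage}_1[z]\cdots].
\end{aligned}$$
The operator $\mathit{cut}_\alpha$ removes the last point of each finite maximal interval of $z$, provided that $\alpha$ holds there. The formula $\mathit{sel}[z]$ contains $z$ once and has size $O(K+K^2/M)$. It looks at most $\sum_j(4j+1)\le3\Delta$ steps ahead.

For even $i$, we say that *column $i$ stores* $x_1,\dots,x_K$ if each $p_j$ has the value $x_j$ at both positions $i+\Delta-j^2-1$ and $i+\Delta-j^2$. These positions lie in $[i,i+\Delta)$, and distinct columns can be filled independently.

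For $1\le\ell\le K$, we say that $z$ *shows $\ell$ at $i$* if, on $[i,i+3\Delta]$, its truth set agrees with
$$[b-\ell,b)\cup[b+\ell,\infty),\qquad\text{where }b=i+\Delta.$$

**Lemma 3.** If column $i$ stores $x_1,\dots,x_K$ and $z$ shows $\ell$ at $i$, then $\mathit{sel}[z]$ has the value $x_\ell$ at $i$.

*Proof.* By locality, we may work over $\mathbb Z$ and assume that $z$ is exactly the displayed set. We show that the input of stage $j\le\ell$ is
$$[b_j-\ell,b_j)\cup[b_j+\ell,\infty),\qquad b_j=b-j(j-1).$$
Note that $p_j$ has the value $x_j$ at $b_j-j$ and at $b_j-j-1$.

The first two operators of the stage turn the finite interval into $[b_j-\ell,\ b_j-j+1-x_j)$. If $j=\ell$ and $x_\ell=1$, this interval is empty, and the stage outputs $[b_j+\ell-2j,\infty)$.

In all other cases the interval is nonempty, and the next three operators give
$$[b_j-\ell-2j,\ b_j-j)\cup[b_j+\ell-2j,\infty).$$
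This also holds when $j=\ell=1$, where $\mathsf F^{[0,1]}$ already closes the gap. If $j<\ell$, a gap remains, and $\mathsf G^{[0,j]}$ produces the required input of stage $j+1$. If $j=\ell$, the set is the half-line $[b_j-\ell-2j,\infty)$, which $\mathsf G^{[0,j]}$ preserves.

Each later stage $j$ shifts a half-line left by $2j$. Since $\sum_{j=1}^K2j=\Delta$, the last stage outputs $[i+\ell,\infty)$ if $x_\ell=1$, and $[i-\ell,\infty)$ if $x_\ell=0$. ∎

### B. Automata and controllers

**Theorem 3.** There are constants $\varepsilon>0$ and $n_0$ such that the following holds for all $n\ge n_0$, $1\le k\le n$ and $M\ge1$.

1. Some formula $\mathsf G\psi$ with parameters at most $n,k,M$ needs at least $\varepsilon B(n,k,M)$ state variables in every deterministic SSA. If $k\ge2$, the formula is realizable and every controller for it has at least $2^{\varepsilon B(n,k,M)}$ states.
2. Some formula of size at most $n$ without bounded until, with no restriction on the number of propositions, needs at least $\varepsilon n\log n$ state variables.

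*Proof.* Let $m=\lfloor n/n_0\rfloor$, for a sufficiently large constant $n_0$, and let $D=4mM$.

For the first item, suppose that $k\ge3$ and put $K=\min\{k-2,\ m,\ \lfloor\sqrt{mM}\rfloor\}$. Then $\Delta\le2mM$. Consider
$$\mathsf G\big(\mathit{sel}[\mathsf X^Dq]\leftrightarrow\mathsf X^{D+3\Delta}c\big),$$
where only $c$ is controllable. After expanding the equivalence, its size is $O(m)$, hence at most $n$. It is realizable, because each required value of $c$ depends only on inputs already seen.

The columns $0,2,\dots,2mM-2$ lie within the first $D$ positions. Filling them in all possible ways gives $2^{KmM}$ prefixes of length $D$, on which $c$ is unconstrained.

Suppose that two of these prefixes differ in entry $\ell$ of column $i$. Continue both with the same inputs, in which $q$ shows $\ell$ at $i+D$. By Lemma 3, they require opposite values of $c$ at $i+D+3\Delta$. A controller must therefore be in different states after the two prefixes. Their residuals differ too, as we see by choosing $c$ correctly for the first prefix. Finally, $KmM=\Omega(B(n,k,M))$.

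For $k=2$, the formula $\mathsf G(q\leftrightarrow\mathsf X^Dc)$ distinguishes all $2^D$ input prefixes of length $D$. For $k=1$, we identify $q$ with $c$.

For the second item, consider
$$(\mathsf X^mr)\ \mathsf R\ \bigwedge_{j=1}^m(p_j\,\mathsf R\,q_j).$$
For $x\in\{0,\dots,m-1\}^m$, take the prefix of length $m$ on which $r$ is false, all the $q_j$ are true, and each $p_j$ holds only at $x_j$. Given $j$ and $0\le s<m$, continue it so that $r$ holds only at $m+s$, and the only false value of a $q$-proposition is $q_j$ at $m$. The formula then holds exactly when $s\le x_j$. So there are at least $m^m$ residuals. ∎

### C. Running time

We use two classical results. The first is the time hierarchy theorem [17]: if $f$ is time-constructible and $g\log g=o(f)$, then $\mathrm{DTIME}(f)\not\subseteq\mathrm{DTIME}(g)$. The second is that alternating space $O(s)$ equals $\mathrm{DTIME}(2^{O(s)})$, for $s(n)\ge\log n$ [18].

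**Theorem 4.** Let $k(n)\le n$ and $M(n)$ be positive integer functions computable in time polynomial in $n$, and put $B(n)=B(n,k(n),M(n))$. There is a constant $\eta$ such that no deterministic Turing machine decides realizability in time $O(2^{B(n)})$ for all $n$ and all $\mathsf{LTL_{EBR}}$ formulas with parameters at most $\eta n$, $\eta k(n)$, $M(n)$.

By Theorem 2, time $2^{O(B(n))}$ suffices for these formulas.

*Proof.* Choose a language in $\mathrm{DTIME}(4^{B(n)})\setminus\mathrm{DTIME}(2^{B(n)})$. It is decided by a one-tape alternating machine in space $O(B(n))$. By adding a counter, we make every branch halt. We may assume that each step is either deterministic or a binary choice that changes only the state. Halting configurations repeat forever, and the initial state is not halting.

We map an input of length $n$, in polynomial time, to a formula that is realizable exactly when the machine accepts. Since $B(n)\ge n$, this proves the theorem.

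*Encoding.* Let $K=\min\{k,\lfloor\sqrt{nM}\rfloor\}$, so that $\Delta\le2nM$. Let $H\ge n+3$ be a sufficiently large constant multiple of $nM$. A configuration then fits in $KH-1$ cells, with the head never visiting the first or the last one.

Write the configurations of a computation consecutively as $x_0x_1\cdots$, using symbols of $\gamma=O(1)$ bits. The symbols $x_0,\dots,x_{KH-1}$ are prescribed by the input, and all but the first $n+1$ are blank. The others obey a fixed local rule
$$x_{m+KH}=f(x_m,x_{m+1},x_{m+2},e,c).$$
The bit $e$ matters only if $x_{m+1}$ carries a universal choice state, and the bit $c$ only if it carries an existential one.

For $m=K\beta+\ell-1$ with $1\le\ell\le K$, we store $x_m$ in entry $\ell$ of column $2\beta$. This uses $\gamma$ controllable copies of $p_1,\dots,p_K$. Let $\mathit{read}[z]$ be the corresponding tuple of selectors. The choice that produces a symbol in column $i$ is read from the propositions $e$ and $c$ at time $i$. The propositions $c$ and $\mathit{even}$ are controllable, while $e,q_0,\dots,q_3$ are uncontrollable.

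Let $(d_0,d_1,d_2,d_3)=(0,1,2,KH)$, and write
$$\ell-1+d_h=K\kappa_h(\ell)+\pi_h(\ell)-1,\qquad1\le\pi_h(\ell)\le K.$$
Then $x_{m+d_h}$ is entry $\pi_h(\ell)$ of column $2\beta+2\kappa_h(\ell)$. We have $\kappa_0=0$, $\kappa_1,\kappa_2\le2$ and $\kappa_3=H$, so the vector $\kappa(\ell)$ takes $O(1)$ values.

For each such value $\kappa$, let $\mathit{ask}_\kappa$ say that, for some $\ell$ with $\kappa(\ell)=\kappa$, every $q_h$ shows $\pi_h(\ell)$ at the current position. Put
$$D=2H+\Delta,\qquad y_h=\mathsf X^{2\kappa_h}\mathit{read}[\mathsf X^{D-2\kappa_h}q_h].$$
The specification is the conjunction of the following requirements.

1. The proposition $\mathit{even}$ holds exactly at the even positions, and the two copies of each bit in each column agree.
2. The first $H$ columns store the prescribed symbols.
3. For each $\kappa$,
$$\mathsf G\Big((\mathit{even}\land\mathsf X^D\mathit{ask}_\kappa)\to\big(y_3=f(y_0,y_1,y_2,\mathsf X^{2H}e,\mathsf X^{2H}c)\ \land\ y_3\text{ is not rejecting}\big)\Big).$$

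If requirement 1 holds and each $q_h$ shows $\pi_h(\ell)$ at $2\beta+D$, then, by Lemma 3, the value of $y_h$ at $2\beta$ is the stored symbol $x_{m+d_h}$.

*Size.* There are $O(k)$ propositions. All offsets are $O(nM)$, and each selector has size $O(n)$. The conclusion of requirement 3 is a fixed Boolean function, so it uses $O(1)$ selectors.

In $\mathit{ask}_\kappa$, the conditions outside the offsets $[\Delta-K,\Delta+K)$ do not depend on $\ell$ and are stated once. Under a common $\mathsf X^{\Delta-K}$, each of the at most $K$ disjuncts describes $O(1)$ intervals in a window of length $2K$. This costs $O(K+K^2/M)=O(n)$ nodes.

Requirement 1 needs one conjunction of $O(K)$ constant-size conditions under $\mathsf G$. Requirement 2 lists $O(n)$ bits for the columns containing the input, and describes the remaining blank columns under one bounded $\mathsf G$. With nested delays, both have size $O(n)$.

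*Correctness.* Head symbols of consecutive configurations are at least $KH-2\ge K$ apart, so they lie in distinct columns. The choices of the machine are therefore read at distinct times, in the right order. Moreover, no part of column $i$ is written before time $i$.

If the machine accepts, Controller follows an accepting strategy and stores the resulting computation. All the requirements hold.

If the machine rejects, fix any strategy of Controller. Let Environment keep all the $q_h$ false and choose $e$ so that the computation determined by $e$ and $c$ rejects. If requirement 1 or 2 fails, we are done. Otherwise, the stored sequence either deviates from that computation or contains a rejecting symbol. In both cases, for some $m=K\beta+\ell-1$, the stored symbols violate the conclusion of requirement 3.

All the columns and choice bits involved are fixed before time $2\beta+D$. Let Environment replay the same inputs before that time, and then make each $q_h$ show $\pi_h(\ell)$. This play violates requirement 3, so the strategy loses. ∎

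## VII. Conclusions

For $\mathsf{LTL_{EBR}}$, the quantity $nM\min\{k,\sqrt{nM}\}$ gives, up to constant factors, the worst-case number of state variables, the memory of controllers, and the exponent of the time needed to decide realizability. In particular, the factor $M^{\log_2n}$ in the bound of [1] is unnecessary.

The total size of the automaton remains open when $k$ exceeds $\sqrt{nM}$, where it lies between $\Omega((nM)^{3/2})$ and $O(knM)$. Our automaton with the optimal number of variables comes from a counting argument, and its transition formulas may be large. Matching the lower bound there would require a compressed state that small formulas can update.
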